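# Weak semistable reduction by Euclidean division

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the weak semistable reduction theorem of Abramovich and Karu. The main step uses division with remainder, Taylor's formula, and blow-ups of intersections of two boundary divisors. No form of resolution of singularities, and no form of semistable reduction for curves, is assumed.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic zero. Varieties are integral, and points are closed unless called generic.

An open subset of a normal variety is a *toroidal embedding* if, formally at each point, it is isomorphic to the torus in a toric variety. It is *strict* if the components of its complement are normal. A dominant morphism of toroidal embeddings is *toroidal* if, formally at each point, it is isomorphic to a dominant toric morphism.

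**Theorem 1** (Abramovich–Karu [AK, Theorem 0.3]). *Let $X\to B$ be a surjective morphism of projective varieties with geometrically integral generic fibre. There are a projective alteration $B_1\to B$ and a projective modification $Y$ of the main component of $X\times_BB_1$ such that $\varphi:Y\to B_1$ is weakly semistable. That is:*

1. *$B_1$ is smooth;*
2. *$\varphi$ is toroidal for strict toroidal embeddings $U_{B_1}\subset B_1$ and $U_Y=\varphi^{-1}(U_{B_1})\subset Y$;*
3. *$\varphi$ is flat and equidimensional, with reduced and connected fibres.*

The fibre product may be reducible. As usual, its main component is the one that dominates $B_1$.

### Previous proofs

The proofs I know have two stages.

The first and harder stage makes the morphism toroidal. In [AK], and in the detailed version [ADK], it uses:

- resolution of singularities, at least in its weak form;
- de Jong's equivariant semistable reduction of curves [dJ];
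- Abhyankar's lemma;
- torification of group actions [AdJ];
- resolution of toroidal singularities [KKMS].

Illusie and Temkin [IT] replace torification by Gabber's modification theorem. Abramovich, Temkin and Włodarczyk [ATW] obtain a functorial result through relative principalization on logarithmic stacks. When $B$ is a point, Bogomolov and Pantev [BP] have a lighter argument, simplified by Paranjape [Pa]. It uses Belyi's trick, genus zero fibrations, Abhyankar's lemma and toroidal resolution.

The second stage makes the fibres equidimensional and reduced. In [AK] it uses subdivisions of polyhedral complexes and Kawamata's covering trick. Later treatments use logarithmic geometry or stacks [IT, Mo]. Adiprasito, Liu and Temkin [ALT] went further and made $Y$ smooth, taking the first stage as an input.

### What is new

The theorem is not new. The contribution is a proof that uses none of the tools just listed.

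The new step is Proposition 5. Close a finite set of polynomials in one variable under derivatives and remainders, and add their zero loci to the boundary in order of degree. After blowing up intersections of boundary components, each new zero locus is automatically smooth and transverse to the boundary. This handles the field extension $K(t)/K$. A finite extension $K[t]/(g)$ then appears as a boundary component.

The whole first stage, including weak resolution of singularities, follows from these two cases. Every variety constructed in that stage is smooth. The second stage becomes one base change and one local computation with Cramer's rule.

We use only textbook facts: basic properties of smooth and étale morphisms and of normalization, Stein factorization, openness of the locus of geometrically reduced fibres, and the description of affine toric varieties [Fu]. As in [AK], the construction is not canonical and may modify a smooth generic fibre.

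### Borrowed ideas

Closure under derivatives and remainders comes from the Cohen–Hörmander and Muchnik methods of quantifier elimination; see [MO]. Induction through fibrations in curves is the strategy of [dJ, AdJ, BP]. Lemma 3 is a form of monomial principalization; compare [Go]. Lemma 8 is a case of Kato's chart criterion [Ka], with the proof of Denef [De]. The principle that monomial blow-ups and roots on the base suffice for the second stage is in [AK] and [IT, §3.7]. All of these steps are proved below.

## 2. Pairs

A *pair* is a smooth projective variety $W$ with a reduced simple normal crossings divisor $D_W$, its *boundary*. The boundary may be empty, and its components are smooth. Put
$$U_W=W\smallsetminus D_W,\qquad \Omega_W^{\log}=\Omega^1_W(\log D_W).$$

A *monomial* on $W$ is an invertible regular function on $U_W$. Near any point it is a unit times a Laurent monomial in the equations of the boundary components. Hence $d\log\mu$ is a global section of $\Omega^{\log}_W$ for every monomial $\mu$.

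A *morphism of pairs* is a dominant morphism $f:W\to P$ with $f(U_W)\subset U_P$. It is *log smooth* if the map of vector bundles
$$f^*\Omega_P^{\log}\longrightarrow\Omega_W^{\log}$$
is injective on every fibre. The cokernel $\Omega^{\log}_{W/P}$ is then a vector bundle. A composite of log smooth morphisms is log smooth.

**Lemma 2.** *Let $f:W\to P$ be log smooth, and let $S$ be a component of $D_W$ not contained in $f^{-1}(D_P)$. Then $(W,D_W-S)\to P$ is log smooth. If $S$ dominates $P$, then $(S,(D_W-S)|_S)\to P$ is log smooth too.*

*Proof.* The map $f^*\Omega_P^{\log}\to\Omega_W^{\log}$ factors through $\Omega^1_W(\log(D_W-S))$. This gives the first claim.

Let $h$ be a local equation of $S$. At a point of $S$, the form $dh=h\,d\log h$ vanishes in the fibre of $\Omega^{\log}_W$. So the map on fibres factors further through the quotient by $dh$, which is the fibre of $\Omega_S^{\log}$. ∎

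An *elementary blow-up* of a pair is the blow-up of the intersection of two boundary components, with the reduced total transform as boundary. In a chart, it replaces two boundary equations $x_1,x_2$ by $x_1,x_2/x_1$. So the result is a pair with the same open set $U_W$, and its bundle $\Omega^{\log}$ is the pullback of the old one. In particular, elementary blow-ups are log smooth.

Call a divisor $\Delta$ supported on $D_W$ *one-signed* if near each point either $\Delta\ge0$ or $\Delta\le0$. This property is preserved by pullback. The divisor of a monomial $\mu$ is one-signed exactly when $\mu$ or $\mu^{-1}$ is regular at each point.

**Lemma 3.** *Finitely many divisors supported on $D_W$ can be made one-signed by pulling back along a sequence of elementary blow-ups.*

*Proof.* It suffices to treat one divisor $\sum c_iD_i$. Call $(D_i,D_j)$ *bad* if $D_i$ meets $D_j$ and $c_i>0>c_j$. Its *weight* is $c_i-c_j$.

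Blow up $D_i\cap D_j$ for a bad couple of maximal weight. This separates $D_i$ from $D_j$. A new bad couple consists of an exceptional component, whose coefficient is $c_i+c_j$, and the strict transform of some $D_l$ that meets $D_i\cap D_j$. If $c_l<0$, its weight is smaller than that of the old bad couple $(D_i,D_l)$. If $c_l>0$, its weight is smaller than that of $(D_l,D_j)$.

So either the maximal weight drops, or it stays the same and is attained by fewer couples. The process therefore ends with no bad couples. ∎

## 3. Adjoining one variable

Let $K$ be a finitely generated extension of $k$. A prime denotes the derivative $d/dt$ on $K(t)$.

The next lemma says that, under suitable hypotheses, a multiple of a polynomial $p$ is controlled by its derivative with respect to $\log p$.

**Lemma 4.** *Let $p\in K[t]$ be nonconstant, and put $\rho=p/p'$ and $\delta=\rho\,d/dt$. Let $(A,\mathfrak m)$ be a local ring with $k\subset A\subset K(t)$, such that $\delta A\subset A$ and $\rho'\in A$. Let $J\subset K(t)$ be an $A$-submodule with $\delta J\subset J$.*

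*If $s\in pK[t]$ and $\delta s\in J$, then $s\in J$.*

*Proof.* For $h\in K[t]$ and $n\ge1$ we have
$$\rho^{n+1}h^{(n+1)}=\delta\bigl(\rho^nh^{(n)}\bigr)-n\rho'\cdot\rho^nh^{(n)}.$$
So if a $\delta$-stable $A$-module contains $\delta h$, it contains $\rho^nh^{(n)}/n!$ for all $n\geq 1$. By Taylor's formula, these are the coefficients of the positive powers of $z$ in $h(t+\rho z)$.

Apply this to $h=p$ and the module $pA$, which is $\delta$-stable because $\delta p=p$. We get
$$F(z):=\frac{p(t+\rho z)}{p(t)}=1+z+F_2z^2+\cdots\in A[z].$$
Since $p$ divides $s$, we can write
$$s(t+\rho z)=F(z)Q(z),\qquad Q=\sum Q_iz^i\in K(t)[z],\qquad Q_0=s.$$
Applying the first paragraph to $h=s$ shows that the coefficients of the positive powers of $z$ in $FQ$ lie in $J$.

Let $M=J+\sum AQ_i$, and suppose that $M\ne J$. By Nakayama's lemma for $M/J$, some $Q_i$ lies outside $J+\mathfrak mM$. Take the largest such $i$. Also take the largest $e$ with $F_e\notin\mathfrak m$. Then $e\ge1$, since $F_1=1$.

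Modulo $J+\mathfrak mM$, the coefficient of $z^{i+e}$ in $FQ$ is $F_eQ_i$, which is nonzero. But this coefficient lies in $J$, a contradiction. Hence $M=J$, and $s=Q_0\in J$. ∎

**Proposition 5.** *Let $G\subset K[t]$ be a finite set of nonzero polynomials. There is a finite set $\Sigma_0\subset K^*$ with the following property.*

*Let $P$ be any pair with function field $K$ on which the elements of $\Sigma_0$ are monomials. Then there is a log smooth morphism of pairs $W\to P$, inducing $K\subset K(t)$, such that the elements of $G$ are monomials on $W$.*

*Proof.* **Step 1: enlarging $G$.** Add $t$ to $G$. Then let $d$ run from the largest degree in $G$ down to $1$. At stage $d$, for each $p\in G$ of degree $d$, adjoin to $G$:

- the derivative $p'$;
- the nonzero remainders modulo $p$ of the elements of $G$ of degree at least $d$.

The new elements have degree less than $d$, so they do not affect this stage or the earlier ones. The resulting finite set $G$ has the following property. If $g,p\in G$ and $\deg g\ge\deg p\ge1$, then $p'\in G$, and the remainder of $g$ modulo $p$ is zero or lies in $G$.

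Let $\Sigma_0$ be the set of nonzero coefficients of the elements of $G$, and let $P$ be as in the statement. List the nonconstant elements of $G$ as $g_1=t,g_2,g_3,\dots$ in order of nondecreasing degree.

By induction on $j$, we construct a pair $W$, log smooth over $P$, such that:

* **(a)** $U_W=\{g_1\cdots g_j\ne0\}\subset U_P\times\mathbb A^1$;
* **(b)** at each point of $W$, one of $d\log g_1,\dots,d\log g_j$ generates the line bundle $\Omega^{\log}_{W/P}$.

The last value of $j$ gives the proposition. For $j=1$, take $W=P\times\mathbb P^1$ with boundary $D_P\times\mathbb P^1+P\times\{0,\infty\}$.

**Step 2: blowing up.** Suppose $W$ has been constructed for $j$, and put $g=g_{j+1}$. Every element of $G$ of degree less than $\deg g$ is already a monomial on $W$.

For $p\in\{g_1,\dots,g_j\}$, let $r_p$ be the remainder of $g$ modulo $p$. Then $p$, $p'$ and $g'$ are monomials, and each of $r_p$ and $r_p'$ is a monomial or zero. Elementary blow-ups preserve (a) and (b). So by Lemma 3 we may assume that
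$$\operatorname{div}\Bigl(\frac{p\,g'}{p'\,r_p}\Bigr)\ \text{ is one-signed whenever } r_p\ne0. \tag{1}$$

**Step 3: the local form of $g$.** Fix $w\in W$, with local ring $(A,\mathfrak m)$. Choose $p\in\{g_1,\dots,g_j\}$ *of least degree* such that $d\log p$ generates $\Omega^{\log}_{W/P}$ at $w$. Put $r=r_p$, $\rho=p/p'$ and $\delta=\rho\,d/dt$. We claim that
$$g=\mu h,\quad\text{where $\mu$ is a monomial, $h\in A$, and $h$ or $\delta h$ is a unit of $A$.} \tag{2}$$

For every rational function $u$ we have $du=\delta u\cdot d\log p$ as relative differentials. Hence $\delta A\subset A$, and $\delta\mu\in\mu A$ for every monomial $\mu$. In particular $\rho'=\delta\rho/\rho\in A$.

We also have $\delta r\in\mathfrak m r$. This is trivial if $r\in K$. Otherwise $r$ is one of $g_1,\dots,g_j$ and has smaller degree than $p$, so $d\log r$ is not a generator at $w$.

Now $\delta g=\rho g'$ is a monomial, and $\delta r=\rho r'$ is a monomial or zero. So $J=A\,\delta g+A\,\delta r$ is $\delta$-stable. Since $p$ divides $g-r$, Lemma 4 gives
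$$g-r\in J\subset A\,\delta g+\mathfrak m r .$$
By (1), one of the following two cases holds.

* **$\delta g\in\mathfrak m r$.** Then $g=rh$ with $h\in1+\mathfrak m$, which gives (2).
* **$r\in A\,\delta g$**, which includes the case $r=0$. Then $g=\mu h$ with $\mu=\delta g$ and $h\in A$. Apply $\delta$ and divide by $\mu$ to get
$$1=\delta h+h\cdot\frac{\delta\mu}{\mu}.$$
So $h$ and $\delta h$ cannot both lie in $\mathfrak m$, which gives (2).

**Step 4: adding the zeros of $g$ to the boundary.** Let $S\subset W$ be the closure of the zero set of $g$ in $U_W$. We show that $(W,D_W+S)$ is a pair, log smooth over $P$, that satisfies (a) and (b) for $j+1$. Condition (a) is clear. We check the rest at each point $w$, using (2).

If $h$ is a unit, then $w\notin S$ and nothing changes near $w$.

Otherwise $h(w)=0$ and $dh$ generates $\Omega^{\log}_{W/P}$ at $w$. Let $x_1,\dots,x_d$ be equations of the components of $D_W$ through $w$. The forms $dx_i=x_i\,d\log x_i$ vanish in the fibre of $\Omega^{\log}_{W/P}$ at $w$, and $dh$ does not. So $x_1,\dots,x_d,h$ is part of a regular system of parameters. Thus near $w$ we have $S=\{h=0\}$, and $D_W+S$ has simple normal crossings.

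Let $\omega_1,\dots,\omega_m$ be the pullback of a local basis of $\Omega_P^{\log}$. Together with $dh$, these forms are a basis of $\Omega^1_W(\log D_W)$ at $w$. Comparing top exterior powers shows that $\omega_1,\dots,\omega_m,d\log h$ is a basis of $\Omega^1_W(\log(D_W+S))$. So the new pair is log smooth over $P$ at $w$, and $d\log h$ generates its relative bundle. In that bundle,
$$d\log g=\Bigl(1+\frac{h}{\delta h}\cdot\frac{\delta\mu}{\mu}\Bigr)\,d\log h .$$
The factor lies in $1+\mathfrak m$, so $d\log g$ is a generator too. This proves (b). ∎

**Example.** Let $P=\mathbb P^1$ with coordinate $x$ and boundary $\{0,\infty\}$, and let $g=t^2-x^3$. For $p=t$ we have $\delta g=2t^2$ and $r=-x^3$. Step 2 makes $\operatorname{div}(t^2/x^3)$ one-signed. Over the origin, this is the usual resolution of the cusp.

## 4. Log smooth models

**Theorem 6.** *Let $K\subset L$ be finitely generated extensions of $k$. Let $\Sigma\subset L^*$ be finite, and let $X$ be a projective variety with $k(X)\subset L$. There is a finite set $\Sigma_0\subset K^*$ with the following property.*

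*Let $P$ be any pair with function field $K$ on which the elements of $\Sigma_0$ are monomials. Then there is a log smooth morphism of pairs $W\to P$, inducing $K\subset L$, such that the elements of $\Sigma$ are monomials on $W$ and the rational map $W\dashrightarrow X$ is a morphism.*

*Proof.* We first deal with $X$. Embed it in a projective space, and add to $\Sigma$ all ratios of those homogeneous coordinates that are not identically zero on $X$. Once these ratios are monomials on $W$, Lemma 3 makes their divisors one-signed. At each point the coordinates are then totally ordered by divisibility, so $W\dashrightarrow X$ is a morphism. We may therefore ignore $X$.

The remaining assertion is transitive in towers $K\subset K'\subset L$. Indeed, $\Sigma$ determines a finite subset of $K'^*$, which determines a finite subset of $K^*$, and we compose the two log smooth morphisms. So we may assume that $L$ is generated over $K$ by one element.

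If $L=K(t)$ with $t$ transcendental, apply Proposition 5 to the numerators and denominators of the elements of $\Sigma$.

If $L=K[t]/(g)$ with $g$ irreducible, apply Proposition 5 to $g$ together with polynomial representatives of the elements of $\Sigma$. This gives $\Sigma_0$ and, for each $P$, a log smooth morphism $W'\to P$. Its generic fibre is a regular projective curve with function field $K(t)$, so it is $\mathbb P^1_K$.

Let $W\subset W'$ be the closure of the point $g=0$ of this fibre. It dominates $P$ and has function field $L$. It is a component of $D_{W'}$, because the monomial $g$ vanishes on it. By Lemma 2, $W$ with the boundary $(D_{W'}-W)|_W$ is log smooth over $P$.

The chosen representatives are prime to $g$, so their divisors are supported on $D_{W'}-W$. Hence they restrict to monomials on $W$. ∎

When $K=k$, we can take $P$ to be a point, and the condition on $\Sigma_0$ holds automatically. So every finitely generated field $L$ is the function field of a pair with prescribed monomials and with a morphism to a prescribed $X$. We call this the *absolute case* of Theorem 6. It is the only resolution statement we need.

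**Corollary 7.** *Let $X\to B$ be a surjective morphism of projective varieties. There are pairs $W$ and $P$, birational morphisms $W\to X$ and $P\to B$, and a compatible log smooth morphism $f:W\to P$ with $U_W=f^{-1}(U_P)$.*

*Proof.* Theorem 6, applied to $k(B)\subset k(X)$ and $X$, gives a set $\Sigma_0$. The absolute case gives a birational morphism $P\to B$ such that the elements of $\Sigma_0$ are monomials on $P$. Theorem 6 then gives $W$. Finally, use Lemma 2 to delete the components of $D_W$ that do not lie in $f^{-1}(D_P)$. ∎

Next we put log smooth morphisms in monomial form. By *coordinates* at a point $w$ of an $n$-dimensional pair we mean functions $x_1,\dots,x_n$ on an étale neighbourhood of $w$ such that:

- $x_1,\dots,x_d$ are equations of the boundary components through $w$;
- $x_{d+1},\dots,x_n$ are units;
- the forms $d\log x_j$ are a basis of $\Omega^{\log}$ at $w$.

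Given the first two conditions, the third says that $x$ is étale at $w$ as a map to $\mathbb A^d\times\mathbb G_m^{n-d}$.

For an integer matrix $a$ with rows $a_i$, write $x^{a_i}=\prod_jx_j^{a_{ij}}$. Units have roots of every order étale locally. So the Smith normal form gives the following fact.

**(R)** *If the rows $a_i$ are linearly independent and the $u_i$ are units, then étale locally there are units $\epsilon_j$ with $\epsilon^{a_i}=u_i$ for all $i$.*

**Lemma 8.** *Let $f:W\to P$ be log smooth, and let $w\in W$. There are coordinates $x_1,\dots,x_n$ at $w$ and $t_1,\dots,t_m$ at $f(w)$ such that $f^*t_i=x^{a_i}$, where $a$ is an integer matrix of rank $m$.*

*Proof.* Take any coordinates $t$ at $f(w)$ and $z$ at $w$, and write $t_i$ for $f^*t_i$. By log smoothness we can choose $t_{m+1},\dots,t_n$ among the $z_j$ so that $d\log t_1,\dots,d\log t_n$ is a basis at $w$.

Each $t_i$ is a unit times $\prod_{j\le d}z_j^{a_{ij}}$. The $n\times d$ matrix $(a_{ij})$ is the matrix of residues of this basis, so it has rank $d$. Complete it to a nonsingular $n\times n$ integer matrix. Since $z_{d+1},\dots,z_n$ are units, we have $t_i=u_iz^{a_i}$ with units $u_i$.

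Choose $\epsilon_j$ by (R), and put $x_j=\epsilon_jz_j$. Then $t_i=x^{a_i}$ for all $i\le n$. Hence the $d\log x_j$ span the fibre at $w$, and the $x_j$ are coordinates. Keep the first $m$ rows of the matrix. ∎

## 5. Proof of Theorem 1

Take $f:W\to P$ as in Corollary 7.

### Step 1: the construction

Let $E_i$ be the components of $D_P$. Consider the matrix of multiplicities of the divisors $f^*E_i$ along the components of $D_W$. Let $N\ge1$ be a common multiple of its nonzero minors.

There is a generically finite morphism of pairs $\pi:B_1\to P$ such that:

* **(B1)** all coefficients of each $\pi^*E_i$ are divisible by $N$;
* **(B2)** $\sum\gamma_i\,\pi^*E_i$ is one-signed for all integers $\gamma_i$ with $|\gamma_i|\le N$.

To construct it, choose equations for the $E_i$ on a finite open cover of $P$, and adjoin $N$-th roots of them to $k(P)$. The absolute case of Theorem 6 gives a pair with this function field, mapping to $P$, on which these roots are monomials. The map is then a morphism of pairs, and it satisfies (B1). Lemma 3 achieves (B2) and preserves (B1).

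The morphism $f$ is smooth over $U_P$. Its generic fibre is birational to that of $X\to B$, so it is geometrically integral. Hence
$$U_Y:=W\times_PU_{B_1}$$
is a smooth variety. Let $Y$ be the normalization of its closure in $W\times_PB_1$, and let $\varphi:Y\to B_1$ be the projection.

Then $B_1$ is a smooth projective alteration of $B$. The variety $Y$ is a projective modification of the main component of $X\times_BB_1$, and $U_Y=\varphi^{-1}(U_{B_1})$. The fibres of $\varphi$ are connected by Stein factorization, since $B_1$ is normal and the generic fibre is geometrically integral.

The remaining properties are local. Fix $y\in Y$, lying over $w\in W$ and $b\in B_1$.

### Step 2: $\varphi$ is toroidal

Take $x$, $t$ and $a$ from Lemma 8, with boundary equations $x_1,\dots,x_d$. The first $d$ columns of $a$ have nonnegative entries. Each of these columns is nonzero, because $U_W=f^{-1}(U_P)$.

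Take coordinates $s_1,\dots,s_m$ at $b$, with boundary equations $s_1,\dots,s_c$. Then
$$\pi^*t_i=u_i\,s^{\beta_i},$$
where the $u_i$ are units and $\beta$ is an $m\times c$ integer matrix.

The maps $x$ and $t$ are étale. So étale locally, $W\times_PB_1$ is the subscheme $\{x^{a_i}=u_is^{\beta_i}\}$ of $\mathbb A^d\times\mathbb G_m^{n-d}\times B_1$. By (R), we can remove the $u_i$ by dividing the $x_j$ by units on an étale neighbourhood of $b$. Thus $W\times_PB_1$ is étale locally isomorphic over $B_1$ to $Z\times_{\mathbb A^c}B_1$, where
$$Z=\{x^{a_i}=s^{\beta_i},\ 1\le i\le m\}\subset\mathbb A^d\times\mathbb G_m^{n-d}\times\mathbb A^c .$$

Let $Z^\circ\subset Z$ be the locus $s_1\cdots s_c\ne0$, which corresponds to $U_Y$. No $x_j$ vanishes on $Z^\circ$, by the property of the columns of $a$ noted above. So $Z^\circ$ is a closed subgroup of $\mathbb G_m^{n+c}$. Its identity component is the torus $T$ with cocharacter lattice
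$$\{(\xi,\eta)\in\mathbb Z^n\times\mathbb Z^c:\ a\xi=\beta\eta\}.$$
Since $a$ has rank $m$, the map $T\to\mathbb G_m^c$ is surjective. So every component of $Z^\circ$ is obtained from $T$ by multiplying the $x_j$ by constants.

The normalization of the closure of $T$ in $Z$ is the affine toric variety $V$ of the cone
$$\sigma=\{(\xi,\eta)\in\mathbb R_{\ge0}^n\times\mathbb R_{\ge0}^c:\ a\xi=\beta\eta,\ \ \xi_j=0\text{ for }j>d\}.$$

Closure and normalization commute with smooth base change. So, after rescaling the $x_j$, the morphism $\varphi$ is étale locally at $y$ the projection $V\times_{\mathbb A^c}B_1\to B_1$. In the coordinates $s_1,\dots,s_m$, this is the dominant toric morphism
$$V\times\mathbb G_m^{m-c}\longrightarrow\mathbb A^c\times\mathbb G_m^{m-c},$$
and $U_Y$ and $U_{B_1}$ correspond to the tori. Hence $\varphi$ is toroidal.

### Step 3: the edges of $\sigma$

Let $e_1,\dots,e_c$ be the standard basis of $\mathbb Z^c$.

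**Claim.** *Every edge of $\sigma$ is spanned by an integer vector of the form $(\xi,e_l)$.*

Let $(\xi,\eta)$ span an edge, and put $I=\{j:\xi_j>0\}$. We have $\eta\ne0$, since the first $d$ columns of $a$ are nonzero and nonnegative. The columns of $a$ indexed by $I$ are linearly independent. Otherwise a small nonzero relation $\lambda$ among them would give points $(\xi\pm\lambda,\eta)$ of $\sigma$ off the edge, with midpoint on the edge.

Complete these columns by standard basis vectors to a nonsingular $m\times m$ matrix $C$. Up to sign, each minor of $C$ is $0$, $1$, or a minor of the multiplicity matrix of Step 1. So $\det C$ divides $N$, and the entries of the adjugate of $C$ have absolute value at most $N$.

The nonzero rows of $\beta$ list the multiplicities of the divisors $\pi^*E_i$ along the boundary components through $b$. By (B1), the matrix $C^{-1}\beta$ has integer entries. By (B2), none of its rows contains both a positive and a negative entry. So there is no cancellation in the sum
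$$\sum_l\eta_l\,C^{-1}\beta e_l=C^{-1}a\xi=\bigl((\xi_j)_{j\in I},\,0\bigr).$$

It follows that, whenever $\eta_l>0$, the vector $\beta e_l$ is a nonnegative integer combination of the columns of $a$ indexed by $I$. Write $\beta e_l=a\xi^{(l)}$ accordingly, with $\xi^{(l)}$ supported on $I$. Then $(\xi^{(l)},e_l)\in\sigma$, and
$$(\xi,\eta)=\sum_{\eta_l>0}\eta_l\,(\xi^{(l)},e_l).$$
Since $(\xi,\eta)$ spans an edge, each summand lies on that edge. This proves the claim.

### Step 4: flatness and reduced fibres

For a character $\chi$ of $T$ and $1\le l\le c$, put
$$\nu_l(\chi)=\min\{\langle\chi,v\rangle:\ v=(\xi,e_l)\text{ spans an edge of }\sigma\}.$$
The set is nonempty. Otherwise, by the claim, $s_l$ would be a unit on $V$, whereas it vanishes at $y$.

By the claim, each $\nu_l(\chi)$ is an integer, and the characters with $\nu_1,\dots,\nu_c\ge0$ form a $k$-basis of $k[V]$. Moreover,
$$\nu_l(s^\alpha\chi)=\alpha_l+\nu_l(\chi)\quad(\alpha\in\mathbb Z^c),\qquad\quad \nu_l(\chi^q)=q\,\nu_l(\chi)\quad(q\ge1).$$

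The first formula shows that $k[V]$ is a free $k[s_1,\dots,s_c]$-module, with basis the characters for which all $\nu_l$ vanish. So $\varphi$ is flat. A flat morphism of varieties is equidimensional.

The same formula shows that the ideal $(s_1,\dots,s_c)\subset k[V]$ is spanned by those characters in $k[V]$ for which some $\nu_l$ is positive. The radical of this ideal is $T$-stable, so it too is spanned by characters. By the second formula, the ideal equals its radical.

Thus the fibre of $V\to\mathbb A^c$ over $0$ is reduced, and so $\varphi^{-1}(b)$ is reduced at $y$. This holds for all $y$, so all closed fibres are reduced. For a proper flat morphism, the locus in the base with geometrically reduced fibres is open [EGA, 12.2.4]. Hence all fibres of $\varphi$ are geometrically reduced.

### Step 5: strictness

The embedding $U_{B_1}\subset B_1$ is strict because $B_1$ is a pair.

Let $H$ be a component of $Y\smallsetminus U_Y$ through $y$, and work in a small étale chart from Step 2. Each component of the preimage of $H$ is a component of the preimage of a toric divisor $V_v\subset V$, where $v$ is the primitive generator of an edge of $\sigma$.

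The entries of $v$ are the orders of the $x_j$ and $s_l$ along that component. They vanish for $j>d$. The others are the multiplicities of $H$ in the pullbacks of the corresponding components of $D_W$ and $D_{B_1}$. So $v$ depends only on $H$.

The preimage of $H$ is therefore a union of components of the preimage of a single $V_v$. Since $V_v$ is normal, $H$ is normal at $y$. This completes the proof of Theorem 1. ∎
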